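\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}

\title{An asymptotic proof of the Ehard--Joos conjecture\\ on tight trees in complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tight $r$-tree is an $r$-uniform hypergraph grown from one edge by repeatedly joining a new vertex to $r-1$ vertices of an existing edge. Extending Ringel's conjecture, Ehard and Joos conjectured that the complete $r$-uniform hypergraph on $rm+r-1$ vertices decomposes into copies of any tight $r$-tree with $m$ edges. We prove the asymptotic form of this conjecture for every $r$, with no restriction on the degrees of the tree.
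\end{abstract}

\section{Introduction}

Decomposition problems ask whether the edges of a host graph or hypergraph can be partitioned into copies of a smaller one. When the host is complete and the smaller hypergraph is fixed, the picture is clear. R\"odl~\cite{Rodl} showed that almost all edges can be covered. The theorems of Keevash~\cite{Keevash} and of Glock, K\"uhn, Lo and Osthus~\cite{GKLO} give exact decompositions of large hosts under the obvious divisibility conditions. Far less is understood when the two hypergraphs have comparable order, and here trees are the basic test case.

For graphs, the central question was Ringel's conjecture from 1963 that $K_{2m+1}$ decomposes into copies of any tree with $m$ edges. For trees of bounded degree, it was proved asymptotically by B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT}, and for all large $m$ by Joos, Kim, K\"uhn and Osthus~\cite{JKKO}. Ferber and Samotij~\cite{FS} extended the asymptotic result to maximum degree at most $cm/\log m$. The first asymptotic result for all trees is due to Montgomery, Pokrovskiy and Sudakov~\cite{MPS}. These authors~\cite{MPS2}, and independently Keevash and Staden~\cite{KS}, then proved the conjecture for all large $m$.

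Vertices of linear degree are a real obstacle in this problem. If the tree is a star, almost every host vertex has to be the centre of exactly one copy, so the copies cannot be placed independently at random. The proofs in~\cite{MPS,MPS2} get around this by symmetry. Following Kotzig and Rosa (see~\cite{Rosa}), they find a single copy whose edges have distinct lengths in $\mathbb{Z}_{2m+1}$ or a slightly larger cyclic group, and take all its cyclic shifts.

We study the same problem in $r$-uniform hypergraphs, or $r$-graphs for short. A \emph{tight $r$-tree} is an $r$-graph that can be built from a single edge by repeatedly adding an edge made of one new vertex and $r-1$ vertices of an existing edge. Tight $2$-trees are ordinary trees, and tight $r$-trees are the subject of Kalai's extension of the Erd\H{o}s--S\'os conjecture (see~\cite{FF}). Write $K_n^{(r)}$ for the complete $r$-graph on $n$ vertices. If $n=rm+r-1$, then $\binom nr=m\binom n{r-1}$, so there is room for exactly one $m$-edge tree per $(r-1)$-set of vertices.

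\begin{conjecture}[Ehard and Joos~\cite{EJ}]\label{conj}
If $T$ is a tight $r$-tree with $m$ edges, then $K^{(r)}_{rm+r-1}$ decomposes into copies of $T$.
\end{conjecture}

The approximate decomposition theorem in~\cite{EJ} gives the asymptotic form of Conjecture~\ref{conj} for trees of bounded maximum degree. For $r\ge3$, we know of no earlier result that covers all trees. The obstacle from the graph case is still there, since an $(r-1)$-set may lie in a linear number of edges of $T$. However, a direct analogue of cyclic shifting would need a group acting regularly on the $(r-1)$-sets of the host, and in general there is none. Our main result removes the degree restriction in every uniformity.

\begin{theorem}\label{main}
For all $r\ge2$ and $\eps>0$, there is $m_0$ such that the following holds for $m\ge m_0$ and $n=rm+r-1$. If $T$ is any tight $r$-tree with $m$ edges, then $K_n^{(r)}$ contains at least $(1-\eps)\binom n{r-1}$ edge-disjoint copies of $T$.
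\end{theorem}

These copies cover all but an $\eps$ fraction of the edges of the conjectured host. Applying the theorem to a slightly larger tree containing $T$ shows also that all $\binom n{r-1}$ copies fit into a complete $r$-graph on $(1+o(1))n$ vertices.

Ehard and Joos~\cite{EJ} also proposed a partite version, which extends a conjecture of Graham and H\"aggkvist~\cite{Hag} on $K_{m,m}$. It states that the complete $r$-partite $r$-graph with parts of size $m$ decomposes into copies of any tight $r$-tree with $m$ edges. We prove this asymptotically as well.

\begin{theorem}\label{partite}
For all $r\ge2$ and $\eps>0$, there is $m_0$ such that the following holds for $m\ge m_0$. If $T$ is any tight $r$-tree with $m$ edges, then the complete $r$-partite $r$-graph with parts of size $\lfloor(1+\eps)m\rfloor$ contains $m^{r-1}$ edge-disjoint copies of $T$.
\end{theorem}

Both theorems are new only for $r\ge3$. We do not obtain exact decompositions, so the two conjectures themselves are not resolved here.

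\section{An outline of the proof}

Our starting point is the proof by Im, Kim, Lee and Methuku~\cite{IKLM} of the Elliott--R\"odl conjecture on hypertrees in Steiner triple systems, which builds on~\cite{MPS}. They split the tree into a small core, large stars and a remainder. They pack enlarged stars first, and then randomize along a \emph{singleton-pair partition}, in which the two leaves of each star edge stay together. Enough of each star survives, and what is left of the host is random enough for a hypergraph matching theorem.

To use this idea, we first reduce the packing of about $n^{r-1}/(r-1)!$ trees to a labelling problem for boundedly many. Let $s$ be a large constant, let $q\approx n/s$ be prime, and identify most of the host with $[s]\times\F_q$. Each polynomial $P$ of degree at most $r-2$ acts by $(j,y)\mapsto(j,y+P(j))$. This is the action behind Bush's orthogonal arrays~\cite{Bush} and Reed--Solomon codes. The orbit of an edge meeting $r$ different parts is determined by those parts and by one linear form in its coordinates. It is therefore enough to embed about $\binom s{r-1}$ copies of $T$ whose edges all lie in different orbits. We do this in two stages.
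\begin{enumerate}[(1)]
\item Choose the part $j\in[s]$ of every tree vertex, so that no part and no $r$-set of parts is overloaded.
\item Choose the coordinates $y\in\F_q$, so that vertices do not collide and no orbit is repeated.
\end{enumerate}
In the first stage, the core of each copy goes into just $r$ parts, selected by a design of constant size. The other vertices are assigned at random.

The second stage is the main one. We split the trees into a small core and pieces of bounded size, much as in~\cite{LPW}, and label the core greedily. At a large star, the label of a new vertex determines the orbit of its edge. These label--orbit pairs take the place of the pairs of leaves in~\cite{IKLM}. Our stars run between many different classes of labels and orbits, so the switching argument of~\cite{IKLM} does not apply directly. We pack the enlarged stars by K\"onig's theorem and the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. We then select parts of the singleton-pair partition at random and treat each selected pair as one vertex. This removes all large codegrees, and a single hypergraph matching places every piece.

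\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:stars} packs the stars, and Section~\ref{sec:label} proves the labelling theorem needed for the second stage. Section~\ref{sec:proof} carries out the first stage and deduces Theorems~\ref{main} and~\ref{partite}. The two structural lemmas on tight trees are proved in Appendix~\ref{app}.

\section{Preliminaries and notation}\label{sec:prelim}

For each tight $r$-tree $T$, we fix one way of building it, together with an $(r-1)$-subset $f_0$ of its first edge, called the \emph{root}. We order $V(T)$ with the root first and the other vertices in the order in which they appear. Every $u\notin f_0$ is the last vertex of exactly one edge $g(u)$, and every edge arises in this way. The \emph{base} of $u$ is $f(u)=g(u)\setminus\{u\}$. Colour the root with distinct colours, and give each later vertex the colour missing from its base. This gives a map $\chi:V(T)\to[r]$ that is injective on every edge.

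\begin{lemma}\label{facts}
Let $T$ be a tight $r$-tree and let $u\notin f_0$.
\begin{enumerate}[(i)]
\item If $f(u)\ne f_0$ and $x$ is the last vertex of $f(u)$, then $x\notin f_0$ and $f(u)\subseteq g(x)$.
\item Every vertex that precedes $u$ and shares an edge with $u$ lies in $f(u)$.
\end{enumerate}
\end{lemma}

The next lemma is our version of tree splitting.

\begin{lemma}\label{split}
Let $T$ be a tight $r$-tree with $m$ edges and let $M\in\mathbb N$. There is a \emph{core} $K\subseteq V(T)$ with $f_0\subseteq K$ and $|K|\le3r(m/M+2)$, and a partition of $V(T)\setminus K$ into \emph{pieces} of size at most $M$, with the following properties. Call an edge $g(v)$ \emph{closing} if $v\in K$ but $g(v)\not\subseteq K$.
\begin{enumerate}[(i)]
\item No edge meets two pieces.
\item Every piece meets at most $r$ closing edges.
\item If $f$ is the base of more than $M$ vertices, then $f\subseteq K$. Moreover, every $u\notin K$ with base $f$ is the first vertex of its piece, and this piece meets no closing edge.
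\end{enumerate}
\end{lemma}

We need one concentration inequality.

\begin{lemma}[McDiarmid~\cite{McD}]\label{mcd}
Let $X$ be a function of independent random variables, and suppose that changing the $i$th variable changes $X$ by at most $c_i$. Then $\mathbb P(|X-\mathbb EX|\ge t)\le2\exp(-2t^2/\sum_ic_i^2)$.
\end{lemma}

We write $a\ll b,c$ to mean that $a>0$ is sufficiently small in terms of $b$ and $c$. Constants in $O(\cdot)$ may depend on every parameter except the largest one in the hierarchy at hand.

An \emph{$(A,B)$-hypergraph} has vertex set the disjoint union of $A$ and $B$, and each of its edges contains exactly one vertex of $A$. The following is the case of the main theorem of Delcourt and Postle in which no configurations are forbidden.

\begin{theorem}[Delcourt and Postle~\cite{DP}]\label{DP}
For all $k\ge2$ and $\beta>0$, there are $\alpha>0$ and $D_0$ such that the following holds for $D\ge D_0$. Let $H$ be an $(A,B)$-hypergraph with edges of size at most $k$. Suppose that every vertex of $A$ has degree at least $(1+D^{-\alpha})D$, every vertex of $B$ has degree at most $D$, and every two vertices lie in at most $D^{1-\beta}$ common edges. Then $H$ has a matching that covers $A$.
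\end{theorem}

We use it in a weighted form. Given nonnegative edge weights $w$, let $w(x)$ be the total weight of the edges containing $x$, and let $w(x,x')$ be the total weight of those containing both $x$ and $x'$.

\begin{corollary}\label{match}
Let $1/q\ll\gamma,1/k$, with $\gamma\le1/4$. Let $H$ be a weighted $(A,B)$-hypergraph with at most $q^k$ edges, each of size at most $k$, where parallel edges are allowed. Suppose that
\[
w(a)\ge1-\gamma,\qquad w(b)\le1-2\gamma,\qquad w(x,x')\le q^{-1/20}
\]
for all $a\in A$, all $b\in B$ and all distinct vertices $x,x'$. Then $H$ has a matching that covers $A$.
\end{corollary}

\begin{proof}
Replace each edge $e$ by $\lfloor q^{k+1}w(e)\rfloor$ copies, and add a new private vertex of $B$ to each copy. Put $D=(1-2\gamma)q^{k+1}$. Degrees in $B$ are at most $D$, and degrees in $A$ are at least $(1-\gamma)q^{k+1}-q^k\ge(1+\gamma/2)D$. Codegrees are at most $q^{k+1-1/20}\le D^{1-\beta}$, where $\beta=1/(40(k+1))$. Now apply Theorem~\ref{DP}.
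\end{proof}

\section{Stars}\label{sec:stars}

In our labelling problem, the possible positions for an edge of a given star form an almost perfect matching between two blocks of size $q$. The next lemma packs such stars whenever no block is overloaded.

\begin{lemma}\label{stars}
Let $1/q\ll\delta\ll\eta,1/L$. Let $G$ be a bipartite multigraph whose vertex set is partitioned into at most $L$ blocks of size $q$, each within one side. Suppose that $E(G)$ is the disjoint union of $t\le q^{0.11}$ matchings $\sigma_1,\dots,\sigma_t$, each of which has at least $(1-\delta)q$ edges and joins one block to another. Let $n_1,\dots,n_t\in\mathbb N$ be such that, for every block, the sum of $n_i$ over the $\sigma_i$ meeting that block is at most $(1-\eta)q$. Then $G$ has a matching with at least $n_i$ edges from $\sigma_i$ for every $i$.
\end{lemma}

\begin{proof}
We first show that any two matchings $M_1,M_2$ of $G$ can be \emph{merged} into a matching $M'$ with
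\begin{equation}\label{merge}
|M'\cap\sigma_i|\ge\tfrac12\big(|M_1\cap\sigma_i|+|M_2\cap\sigma_i|\big)-2q^{0.7}\quad\text{for every }i.
\end{equation}
Take the union of $M_1$ and $M_2$, with common edges counted twice. It consists of paths and even cycles, and has at most $Lq$ edges. Delete $O(q^{2/3})$ edges so that every component has at most $q^{1/3}$ edges. In each component, independently, keep either the $M_1$-edges or the $M_2$-edges with probability $1/2$ each. The result $M'$ is a matching. The expectation of $|M'\cap\sigma_i|$ is at least the average in~\eqref{merge} minus $O(q^{2/3})$. By Lemma~\ref{mcd} with $\sum c_j^2\le Lq^{4/3}$, and a union bound over $i$, some outcome satisfies~\eqref{merge}.

Let $N$ be a power of two with $q\le N<2q$. Form a bipartite multigraph whose vertices are the blocks, in which each $\sigma_i$ is represented by
\[
b_i=\left\lceil\frac{N(n_i+q^{0.8})}{(1-\delta)q}\right\rceil
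\]
parallel edges. Its maximum degree is at most $N\frac{(1-\eta)q+q^{0.91}}{(1-\delta)q}+t\le N$. By K\"onig's theorem, it splits into $N$ matchings. Replacing each edge by the $\sigma_i$ it represents turns these into $N$ matchings of $G$, which on average contain at least $n_i+q^{0.8}$ edges of $\sigma_i$.

Merge these matchings in pairs, and repeat until one is left. By~\eqref{merge}, each of the $\log_2N$ rounds lowers the average number of edges from $\sigma_i$ by at most $2q^{0.7}$. The total loss is less than $q^{0.8}$.
\end{proof}

\section{Rainbow labellings}\label{sec:label}

Let $q$ be prime, and let $F$ be a vertex-disjoint union of at most $L$ tight $r$-trees. We order $V(F)$ by listing the trees one after another. An \emph{item} is a vertex or an edge of $F$, where a vertex is regarded as a one-element set. An \emph{$L$-scheme} on $F$ consists of the following.
\begin{itemize}
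\item A partition of the items into at most $L$ \emph{classes}, each containing only vertices or only edges.
\item For each edge $g$, a linear form $\lambda_g=\sum_{u\in g}a_{g,u}x_u$ over $\F_q$. All the coefficients $a_{g,u}$ come from one set of at most $L$ nonzero values.
\end{itemize}
For a vertex $u$, put $\lambda_u=x_u$. A labelling $\phi:V(F)\to\F_q$ gives each item $i$ the \emph{value} $\lambda_i(\phi)$. It is \emph{rainbow} if distinct items of the same class have distinct values. If $f(u)$ is the base of at least $q^{0.9}$ vertices, we call both $u$ and $g(u)$ \emph{heavy}, and we call $\{u,g(u)\}$ a \emph{heavy pair}. All other items are \emph{light}.

\begin{theorem}\label{label}
Let $1/q\ll\eta,1/L,1/r$ with $q$ prime, and let $0\le h\le1-\eta$. Every $L$-scheme in which each class has at most $hq$ heavy items and at most $(1-h-\eta)q$ light items has a rainbow labelling.
\end{theorem}

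\begin{proof}
Choose $1/q\ll1/M\ll\delta\ll\eta,1/L,1/r$. Apply Lemma~\ref{split} to each tree of $F$, and let $K$ be the union of the cores. As $F$ has at most $Lq$ vertices, $|K|\le\delta q$. Each piece meets at most $k:=2M+r$ items.

An item is \emph{inner} if it is contained in $K$, and \emph{outer} otherwise. An outer item $i$ meets exactly one piece, and its \emph{pivot} is the last vertex of $i\setminus K$. The items with pivot $v$ are $v$, $g(v)$ and at most $r$ closing edges. By Lemma~\ref{split}(iii), a heavy outer vertex $u$ is the first vertex of its piece, and only $u$ and $g(u)$ have pivot $u$. Every heavy outer item is of one of these two kinds. In particular, light outer items have light pivots.

A \emph{slot} is a pair $(C,y)$, where $C$ is a class and $y\in\F_q$. An item of class $C$ with value $y$ \emph{occupies} this slot. Our task is to make all items occupy different slots.

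\medskip\noindent\textbf{Labelling the core.}
Two distinct outer items $i,i'$ are \emph{tied} if, for some $\kappa\in\F_q$, the form $\mu=\lambda_{i'}-\kappa\lambda_i$ involves only variables from $K$. We call $\mu$ the \emph{offset} of the pair. Tied items have the same pivot $v$. So, after naming them suitably, one of the following holds.
\begin{enumerate}[(a)]
\item We have $i=v$, $i'=g(v)$ and $f(v)\subseteq K$. Then the variables of $\mu$ are exactly those of $f(v)$.
\item The item $i'=g(v')$ is a closing edge, and $v'$ comes after every vertex of $i$. Then the last variable of $\mu$ is $x_{v'}$.
\end{enumerate}
In both cases $\mu$ is a nonzero form. Each closing edge is in at most $r+1$ tied pairs.

Let $\mathcal L$ be the set consisting of the zero form, all offsets, and the forms of all inner items. Each variable is the last variable of at most $b:=rL^r+r+3$ forms in $\mathcal L$. Indeed, by Lemma~\ref{facts}(i) at most $r$ bases have a given last vertex, so type (a) contributes at most $rL^r$ forms. Type (b) contributes at most $r+1$, and inner items contribute at most two. Hence $|\mathcal L|\le b\delta q+1$.

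Label the vertices of $K$ in order so that distinct forms in $\mathcal L$ take distinct values. Each pair of forms excludes one label for the last variable $x_u$ of their difference. Either one of the two forms has last variable $x_u$, or the two forms have the same last variable. There are at most $b|\mathcal L|$ pairs of each sort. So at most $2b|\mathcal L|<q$ labels are excluded for $u$, and the labelling exists. It has the following properties.
\begin{enumerate}[(C1)]
\item Inner items occupy different slots.
\item Every offset has nonzero value.
\item For each $y\in\F_q$, at most $q^{0.9}$ tied pairs that are not heavy pairs have an offset with value $y$.
\end{enumerate}
For (C3), note that $y$ determines the offset as a form. This form comes from fewer than $q^{0.9}$ such pairs of type (a), since they share a base, and from at most $r+1$ pairs of type (b). We absorb the additive constant by reading the bound in (C3) as $O(q^{0.9})$, which is all that we use.

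Call a slot \emph{free} if no inner item occupies it. Every class has at least $(1-\delta)q$ free slots.

\medskip\noindent\textbf{Packing enlarged stars.}
Group the heavy outer vertices into \emph{stars}. Two of them, $u$ and $u'$, belong to the same star if they have the same base and the same class, the edges $g(u)$ and $g(u')$ have the same class, and $\lambda_{g(u')}$ is obtained from $\lambda_{g(u)}$ by replacing $x_u$ with $x_{u'}$. There are $O(q^{0.1})$ stars.

Let $S$ be a star and let $u\in S$. Since $f(u)$ is already labelled, the slot of $u$ determines the slot of $g(u)$, through a bijection that depends only on $S$. Let $\sigma_S$ be the set of corresponding pairs in which both slots are free. This is a matching with at least $(1-2\delta)q$ edges. Put
\[
n_S=\left\lceil\frac{|S|}{h+\eta/4}+q^{0.8}\right\rceil.
\]
For each class, the sum of $n_S$ over the stars using it is at most $\frac{hq}{h+\eta/4}+O(q^{0.9})\le(1-\eta/5)q$. By Lemma~\ref{stars}, there are sets $P_S\subseteq\sigma_S$ with $|P_S|=n_S$, such that no slot lies in two of the chosen pairs.

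\medskip\noindent\textbf{Placing one piece at random.}
Label the vertices of a piece $Q$ in order, as follows. If the first vertex $u$ is heavy and lies in the star $S$, choose a pair of $P_S$ uniformly at random and let $u$ and $g(u)$ occupy it. For each light vertex $v$, choose a label uniformly at random subject to two rules.
\begin{enumerate}[(R1)]
\item Every item with pivot $v$ occupies a free slot.
\item If $i,i'$ are items of the same class meeting $Q$, and $x_v$ is the last variable of $\lambda_i-\lambda_{i'}$ from outside $K$, then $i$ and $i'$ receive different values.
\end{enumerate}
These rules exclude at most $(r+2)\delta q+k^2\le\delta'q$ labels, where $\delta'=(r+3)\delta$. A possible outcome $\psi$ is a \emph{placement} of $Q$, and $w_0(\psi)$ denotes its probability.

In every placement, the items meeting $Q$ occupy different free slots. To see this, take two such items $i,i'$ of the same class. If $\lambda_i-\lambda_{i'}$ involves only core variables, then (C2) applies. Otherwise, let $x_v$ be its last variable from outside $K$. If $v$ is light, then (R2) applies. If $v$ were heavy, then $i$ and $i'$ would have the same pivot in a piece meeting no closing edge. They would then be a vertex and an edge, which lie in different classes.

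\begin{claim}\label{spread}
The random placements have the following properties.
\begin{enumerate}[(i)]
\item A light item occupies a given slot with probability at most $1/((1-\delta')q)$. A heavy item does so with probability at most $q^{-0.8}$.
\item Fix two distinct slots $z,z'$. Sum the probability that $i$ occupies $z$ and $i'$ occupies $z'$, over all distinct items $i,i'$ that meet a common piece and do not form a heavy pair. This sum is $O(q^{-0.1})$.
\end{enumerate}
\end{claim}

\begin{proof}
Given all earlier choices, at most one label of the pivot puts an item in a given slot. This proves (i), since $n_S\ge q^{0.8}$.

For (ii), suppose first that $i,i'$ are not tied. The event is then described by two independent linear equations in the labels of the piece. After elimination, these equations have different last variables, and the later of the two is light. The probability is therefore at most $(2/q)q^{-0.8}$. There are $O(q)$ such pairs, so they contribute $O(q^{-0.8})$.

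If $i,i'$ are tied and do not form a heavy pair, then both are light. For the event to be possible, their offset must take a value determined by $z$, $z'$ and $\kappa$. Here $\kappa$ is a coefficient or a ratio of two coefficients, so it has $O(1)$ possible values. By (C3), only $O(q^{0.9})$ pairs qualify, and each contributes at most $2/q$.
\end{proof}

\noindent\textbf{The singleton-pair partition.}
Let $\U$ be the partition of the free slots whose parts are the pairs in $\bigcup_SP_S$ and the remaining slots as singletons. \emph{Select} each part independently with probability $\theta=h+\eta/2$. Note that $\eta/2\le\theta\le1-\eta/2$.

A placement is \emph{compatible} if its heavy pair, when it has one, occupies a selected part, and all its light items occupy slots in unselected parts. A heavy pair fills its whole part, so these requirements never conflict. The probability $\pi(\psi)$ that $\psi$ is compatible is thus at least $(\eta/2)^k$.

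Define an $(A,B)$-hypergraph $H$ as follows. Let $A$ be the set of pieces. Let $B$ consist of the selected pairs, each regarded as one vertex, and of the individual slots in unselected parts. Each compatible placement $\psi$ of a piece $Q$ gives an edge of weight $w(\psi)=w_0(\psi)/\pi(\psi)$. This edge consists of $Q$, the selected pair used by $\psi$ if there is one, and the slots of the light items. A matching in $H$ that covers $A$ extends the labelling of $K$ to a rainbow labelling of $F$. It remains to check the hypotheses of Corollary~\ref{match}.

For a piece $Q$, we have $\mathbb E\,w(Q)=1$. For a pair $U\in P_S$, the placements whose heavy pair occupies $U$ have total $w_0$-weight $|S|/n_S$. Hence
\[
\mathbb E\big[w(U)\mid U\text{ is selected}\big]=\frac{|S|}{n_S\theta}\le\frac{h+\eta/4}{h+\eta/2}\le1-\frac\eta4.
\]
For a slot $z$, Claim~\ref{spread}(i) shows that the placements in which a light item occupies $z$ have total $w_0$-weight at most $(1-h-\eta)/(1-\delta')$. Hence
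\[
\mathbb E\big[w(z)\mid\text{the part of $z$ is unselected}\big]\le\frac{1-h-\eta}{(1-\delta')(1-h-\eta/2)}\le1-\frac\eta4.
\]

Let $x$ be one of $Q$, $U$ and $z$. In the last two cases, condition on the state of its own part as above. Let $\Psi_x$ be the corresponding set of placements, which has $w_0$-weight at most $1$. Changing the state of another part $U'$ changes $w(x)$ by at most
\[
c_{U'}=(2/\eta)^k\,w_0\big(\{\psi\in\Psi_x:\psi\text{ uses a slot of }U'\}\big).
\]
Each placement uses at most $k$ slots, so $\sum_{U'}c_{U'}=O(1)$. Also $c_{U'}=O(q^{-0.1})$. For a piece, this follows from Claim~\ref{spread}(i). For $U$ and $z$, it follows from Claim~\ref{spread}(ii), because two items in different parts of $\U$ never form a heavy pair. Thus $\sum c_{U'}^2=O(q^{-0.1})$. By Lemma~\ref{mcd} and a union bound over the $O(q)$ choices of $x$, some selection satisfies
\[
w(x)\ge1-\eta/10\ \text{ for all }x\in A\qquad\text{and}\qquad w(x)\le1-\eta/5\ \text{ for all }x\in B.
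\]

Finally, two different vertices of $B$ in one edge of $H$ never come from the two items of a heavy pair, since such a pair has become a single vertex. Claim~\ref{spread} therefore gives $w(x,x')=O(q^{-0.1})$ for all distinct vertices $x,x'$ of $H$. The hypergraph has at most $Lq^{M+1}$ edges, each of size at most $k+1$. Corollary~\ref{match} now gives the required matching.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{partite}}\label{sec:proof}

We begin with the partite theorem, which needs only one labelled copy of $T$.

\begin{proof}[Proof of Theorem~\ref{partite}]
Assume that $\eps\le1$, and choose a prime $q$ with $(1+\eps/2)m\le q\le(1+\eps)m$. Take the $r$ colour classes of $\chi$ as vertex classes, put all edges in one class, and let $\lambda_g=\sum_{u\in g}x_u$. Let $m_1$ be the number of heavy edges. Every class has at most $m_1$ heavy items and at most $m-m_1+1$ light items. So Theorem~\ref{label}, with $h=m_1/q$ and $\eta=\eps/4$, gives a rainbow labelling $\phi$.

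For each $(t_1,\dots,t_r)\in\F_q^r$ with sum zero, embed $T$ into $[r]\times\F_q$ by $u\mapsto(\chi(u),\phi(u)+t_{\chi(u)})$. The coordinate sum of an image edge identifies the edge of $T$ that it comes from, and this in turn determines $(t_1,\dots,t_r)$. Hence these $q^{r-1}\ge m^{r-1}$ copies are edge-disjoint.
\end{proof}

For the complete hypergraph, we need a design that tells each core where to go.

\begin{lemma}\label{design}
Let $1/s\ll\eta,1/r$. There is a family $\C$ of at least $(1-\eta)\binom s{r-1}$ injections $\tau:[r]\to[s]$ with the following property. For all $X\subsetneq[r]$ and $I\subseteq[s]$ with $|X|=|I|=a$, at most $c_a:=\lceil\binom s{r-1}/\binom sa\rceil$ members of $\C$ satisfy $\tau(X)=I$.
\end{lemma}

\begin{proof}
Let $A$ be a set of size $N=\lceil(1-\eta)\binom s{r-1}\rceil$. Let $B$ consist of the \emph{tokens} $(X,I,j)$ with $\emptyset\ne X\subsetneq[r]$, $I\subseteq[s]$, $|I|=|X|$ and $j\in[c_{|X|}]$. For each element of $A$, choose an injection $\tau$ uniformly at random. Then, for each $X$ independently, choose a token $(X,\tau(X),j)$ uniformly at random. Each outcome gives an edge of an $(A,B)$-hypergraph, which we weight by its probability.

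Vertices of $A$ have weight $1$. A token with $|X|=a$ has weight $N/(\binom sac_a)\le1-\eta/2$. A vertex of $A$ and a token have joint weight at most $1/\binom s{r-1}\le1/s$. Two tokens with the same set $X$ lie in no common edge. Two tokens with sets $X\ne X'$ have joint weight
\[
O\!\left(\frac{s^{r-1}\,s^{-|X\cup X'|}}{s^{r-1-|X|}\,s^{r-1-|X'|}}\right)=O\big(s^{|X\cap X'|-(r-1)}\big)=O(1/s).
\]
Corollary~\ref{match}, with $s$ in place of $q$, gives a matching that covers $A$. The corresponding injections are distinct, since $c_{r-1}=1$, and they have the required property. The case $X=\emptyset$ holds because $N\le\binom s{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $1/m\ll1/s\ll\eta\ll\alpha\ll\eps,1/r$ with $\alpha s$ an integer, and put
\[
\beta=\frac\alpha{2r},\qquad\gamma=\frac{\alpha\beta}2,\qquad s'=(1-\alpha)s.
\]
Choose a prime $q$ with $(1-\eta)rm/s\le q\le rm/s$. As $sq\le n$, we may regard $[s]\times\F_q$ as a set of host vertices. We also regard $1,\dots,s$ as distinct elements of $\F_q$.

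Let $\C$ be the family given by Lemma~\ref{design} with $s'$ in place of $s$. Let $F$ be the disjoint union of copies $T_\tau$ of $T$, one for each $\tau\in\C$. Call the parts $j>s'$ \emph{spare}. No core will use them, and sending slightly more of the other vertices there creates the slack that we need. Define a probability distribution $\nu$ on $[s]$ by
\[
\nu(j)=\frac{1-\alpha\beta}s\ \text{ for }j\le s',\qquad\nu(j)=\frac{1+\beta(1-\alpha)}s\ \text{ for }j>s'.
\]

Apply Lemma~\ref{split} to $T$ with $M=\lceil\sqrt m\rceil$. This gives a core $K$ of size $O(\sqrt m)$. Independently for each $\tau\in\C$, define $\chi_\tau:V(T)\to[s]$ as follows. For $u\in K$, put $\chi_\tau(u)=\tau(\chi(u))$. Then take the vertices $u\notin K$ in order, and sample $\chi_\tau(u)$ from $\nu$, conditioned on avoiding $\tau([r])$ and $\chi_\tau(f(u))$.

By Lemma~\ref{facts}(ii), $\chi_\tau$ is injective on every edge. By Lemma~\ref{split}(i), the choices in different pieces are independent. At most $2r$ values are avoided at each step. So, given the earlier choices, each value $j$ has probability at most $(1+\eta)\nu(j)$.

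\begin{claim}\label{load}
For every edge $g\not\subseteq K$ and every $r$-set $J\subseteq[s]$, the expected number of $\tau\in\C$ with $\chi_\tau(g)=J$ is at most $(1-\gamma)q/m$. For all $u\notin K$, $\tau\in\C$ and $j\in[s]$, the probability that $\chi_\tau(u)=j$ is at most $(1-\gamma)q/m$.
\end{claim}

\begin{proof}
The second probability is at most $(1+\eta)(1+\beta)/s$. This suffices, because $1/s\le q/((1-\eta)rm)$ and $r\ge2$.

For the first statement, let $X=\chi(g\cap K)$ and $a=|X|\le r-1$, and suppose that $J$ has $i$ spare elements. If $\chi_\tau(g)=J$, then $\tau(X)$ is one of the $\binom{r-i}a$ subsets $I$ of $J\cap[s']$ of size $a$. For each $I$, Lemma~\ref{design} allows at most
\[
(1+\eta)\binom{s'}{r-1}\Big/\binom{s'}a\le(1+\eta)\frac{a!}{(r-1)!}\,(s')^{r-1-a}
\]
choices of $\tau$. The other $r-a$ vertices of $g$ must then take the values in $J\setminus I$, in one of $(r-a)!$ orders. The expectation is therefore at most $(1+\eta)^{r+1}\rho r/s$, where
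\[
\rho=\frac{\binom{r-i}a}{\binom ra}\,(1-\alpha)^{r-1-a}\,(1-\alpha\beta)^{r-a-i}\,(1+\beta)^i.
\]
We may assume that $a\le r-i$. If $i=0$, then $\rho\le1-\alpha\beta$. Suppose that $i\ge1$. If $a\ge1$, the first factor is at most $1-1/r\le1-\alpha$. If $a=0$, the second factor is at most $1-\alpha$. Either way,
\[
\rho\le(1-\alpha)(1+\beta)^r\le e^{-\alpha/2}\le1-\alpha\beta.
\]
Thus $\rho\le1-2\gamma$ in all cases. Since $r/s\le q/((1-\eta)m)$ and $\eta\ll\gamma$, the claim follows.
\end{proof}

We now define a scheme on $F$. A vertex $u$ of $T_\tau$ has class $(\tau,\chi_\tau(u))$. An edge $g$ of $T_\tau$ has class $\chi_\tau(g)$, so each edge class is shared by all the copies. Its form is
\[
\lambda_g=\sum_{u\in g}\frac{x_u}{\prod_{v\in g\setminus\{u\}}(\chi_\tau(u)-\chi_\tau(v))}.
\]
By Lagrange's formula, this is the coefficient of $t^{r-1}$ in the polynomial of degree at most $r-1$ that takes the value $x_u$ at $t=\chi_\tau(u)$ for every $u\in g$. We obtain an $L$-scheme, where $L$ depends only on $r$ and $s$.

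Let $m_1$ be the number of heavy edges of $T$. By Claim~\ref{load}, the items not contained in the cores contribute, in expectation, at most $(1-\gamma)qm_1/m$ heavy items and at most $(1-\gamma)q(1-m_1/m)$ light items to each class. Each piece of each copy affects $O(\sqrt m)$ items, and there are $O(m)$ items in all. So Lemma~\ref{mcd} applies with $\sum c_i^2=O(m^{3/2})$. With positive probability, none of these boundedly many counts exceeds its bound by more than $\gamma q/8$. Fix such an outcome. The cores contain only $O(\sqrt m)$ further items. Hence, with
\[
h=(1-\gamma)\frac{m_1}m+\frac\gamma4,
\]
every class has at most $hq$ heavy items and at most $(1-h-\gamma/2)q$ light items. Theorem~\ref{label} gives a rainbow labelling $\phi$ of $F$.

For each $\tau\in\C$ and each polynomial $P$ over $\F_q$ of degree at most $r-2$, embed $T_\tau$ by
\[
u\longmapsto\big(\chi_\tau(u),\ \phi(u)+P(\chi_\tau(u))\big).
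\]
This map is injective, because vertices of the same class have different labels. Suppose that an edge $g$ of $F$ under $P$ and an edge $g'$ of $F$ under $P'$ have the same image. Comparing first coordinates shows that $g$ and $g'$ have the same class. Adding $P$ or $P'$ does not change the coefficient of $t^{r-1}$ in the interpolating polynomial, so $\lambda_g(\phi)=\lambda_{g'}(\phi)$. As $\phi$ is rainbow, $g=g'$. Now $P-P'$ has $r$ roots, so $P=P'$.

The copies are therefore edge-disjoint, and their number is
\[
|\C|\,q^{r-1}\ge(1-\eta)\binom{(1-\alpha)s}{r-1}\left(\frac{(1-\eta)rm}s\right)^{r-1}\ge(1-\eps)\binom n{r-1}.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Concluding remarks.}
Our packing loses edges in two ways. It ignores every edge with two vertices in the same part, and it leaves a small proportion of the remaining orbits unused. An exact proof of Conjecture~\ref{conj} would have to recover both.

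The first loss does not occur in the partite problem. There it would suffice to label $V(T)$ by $\mathbb Z_m$, injectively on each colour class, so that the $m$ edge sums are distinct. Absorption has produced exact labellings of a similar kind for graph trees of bounded degree~\cite{MP}, so this looks like the more accessible of the two conjectures.

The symmetry also means that we pack many copies of the same tree. It would be interesting to know whether Theorem~\ref{main} holds for an arbitrary family of $(1-\eps)\binom n{r-1}$ tight $r$-trees with $m$ edges each.

\begin{appendices}
\section{Tight tree splitting}\label{app}

\begin{proof}[Proof of Lemma~\ref{facts}]
For (i), let $g(x)$ be the first edge containing $f(u)$. If $x\notin f(u)$, then $f(u)=f(x)$. But $f(x)$ is either $f_0$ or a subset of an earlier edge, and both are impossible. So $x\in f(u)$, and $x$ is the last vertex of $f(u)$.

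Define the \emph{skeleton} of $T$ to be the following rooted graph tree. Its nodes are a root node $o$, for which we put $g(o)=f_0$, and the vertices outside $f_0$. The parent $p(u)$ of $u$ is $o$ if $f(u)=f_0$, and is the last vertex of $f(u)$ otherwise. By (i), we always have $f(u)\subseteq g(p(u))$. Iterating this inclusion gives the following.
\begin{itemize}
\item[$(*)$] If $x\in g(v)\setminus f_0$, then $x$ is $v$ or an ancestor of $v$, and $x\in g(v')$ for every node $v'$ on the path from $x$ to $v$. If $x\in g(v)\cap f_0$, the same holds along the path from $o$ to $v$.
\end{itemize}
For (ii), let $x,u\in g(v)$ with $x$ preceding $u$. Ancestors precede their descendants, so $u$ lies on the path that $(*)$ provides for $x$. Hence $x\in g(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
In the skeleton, repeatedly take a deepest node whose remaining subtree has more than $M$ nodes, mark it, and delete that subtree. At the end, mark $o$. At most $m/M+2$ nodes are marked. Let $W$ be the closure of the marked set under lowest common ancestors, so that $|W|\le2(m/M+2)$.

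Every component $Z$ of the skeleton minus $W$ has at most $M$ nodes. At most one node of $W$ has its parent in $Z$, since the lowest common ancestor of two such nodes would lie in $Z$. If there is one, denote it by $w_Z$ and call $Z$ \emph{connecting}.

Let $K$ be the union of the sets $g(w)$ for $w\in W$, together with the top node of every connecting component. Then $f_0\subseteq K$ and $|K|\le(r+1)|W|\le3r(m/M+2)$. The pieces are the nonempty sets $Z\setminus K$.

Suppose that $x\in Z\setminus K$ lies in $g(v)$. By $(*)$, the path from $x$ to $v$ avoids $W$, so $v\in Z$. This proves (i).

Suppose that $x\in Z$ lies in $g(w)$ for some $w\in W$. The path from $x$ to $w$ leaves $Z$ through $w_Z$, so $Z$ is connecting and $x\in f(w_Z)$ by $(*)$. Hence $|Z\cap K|\le r$, and $Z\cap K=\emptyset$ unless $Z$ is connecting. Every closing edge that meets $Z\setminus K$ is $g(v)$ for some $v\in Z\cap K$. This proves (ii).

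Finally, vertices with a common base $f$ have a common parent $p$. A node outside $W$ has at most $M$ children. So if $f$ is the base of more than $M$ vertices, then $p\in W$ and $f\subseteq g(p)\subseteq K$. Any $u\notin K$ with base $f$ is then the top node of its component $Z$, and so is the first vertex of its piece. As $u\notin K$, this component is not connecting. Thus $Z\cap K=\emptyset$, and no closing edge meets $Z$. This proves (iii).
\end{proof}
\end{appendices}

\end{document}
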